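\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Uu}{\widetilde{\mathbf{U}}}
\newcommand{\Ui}{\widetilde{\mathbf{U}}^\imath}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Th}{\grave{\Theta}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\id}{\operatorname{id}}

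\title[Initial terms and Drinfeld presentations for QSP]
{Initial terms and the compatibility of Drinfeld presentations for split affine quantum symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, uniform in the type, of the factorization and coproduct formulae for the Lu--Wang series $\Th_i(z)$ of a split quantum symmetric pair of untwisted affine type. The formulae are due to Prze\'zdziecki in type $\mathsf A$, to Li and Prze\'zdziecki in types $\mathsf B$, $\mathsf C$, $\mathsf D$, and to Lu and Pan in general. We show that the translations in the two braid group actions agree on initial terms. Since they fix $\Th_i(z)$, its initial term lies in the Drinfeld--Cartan subalgebra, where one commutation relation determines it. The proof uses no explicit reduced expressions, no reduction to the $q$-Onsager algebra and no Hopf pairings.
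\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In its Drinfeld presentation, a quantum loop algebra $\U$ has commuting series $\phi_i^\pm(z)$, whose spectra give rise to Drinfeld polynomials and $q$-characters \cite{FR}. Lu and Wang \cite{LW} and Zhang \cite{Z22} found an analogous presentation for the coideal subalgebra of a split affine quantum symmetric pair. It has commuting series $\Th_i(z)$ of its own. The two presentations come from different braid group actions, so a relation between the two families of series is not apparent from the definitions.

Such a relation does hold modulo the span $\U_+$ of the elements of positive Drinfeld degree. For standard parameters, it consists of a \emph{factorization formula} and a \emph{coproduct formula}:
\begin{align}
\Th_i(z)&\equiv \phi_i^-(z^{-1})\,\phi_i^+(Cz) &&\bmod\ \U_+[[z]], \label{eq:intro1}\\
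\Delta(\Th_i(z))&\equiv \Th_i(z)\otimes\Th_i(z) &&\bmod\ (\U\otimes\U_+)[[z]]. \label{eq:intro2}
\end{align}
Prze\'zdziecki \cite{P} proved these in type $\mathsf A$, starting from a computation in the $q$-Onsager algebra. Li and Prze\'zdziecki \cite[Theorem 8.1]{LP} reduced types $\mathsf B$, $\mathsf C$, $\mathsf D$ to that computation through a case-by-case analysis of reduced expressions for the fundamental weights. Recently, Lu and Pan \cite[Theorem B]{LuPan} obtained the formulae in all untwisted types, also allowing quasi-split pairs and a central charge. They realize the coideal subalgebra as an $\imath$Hopf algebra, by modifying the product of a Borel subalgebra with a Hopf pairing. They then identify all the real and imaginary root vectors in that realization \cite[Theorem A]{LuPan}, and deduce the formulae.

Here we give a direct proof of \eqref{eq:intro1}--\eqref{eq:intro2} for all split pairs of untwisted affine type and all parameters (Theorem \ref{thm:main}). The new point is that $\Th_i(z)$ need not be computed from the real root vectors, because its invariance under translations does most of the work. Of each real root vector we need only the initial term. We use no result of \cite{P,LP,LuPan}, and rank one is proved together with the other cases.

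\subsection{Proof strategy}

The \emph{initial term} of an element is its lowest part in the Drinfeld gradation. The argument has three steps.

\emph{Step 1: the translations $\bT_{\omega_j}$ and $T_{\omega_j}$ agree on initial terms.} For a simple reflection, the two braid group operators differ by conjugation with a power series in $E_i$ (\S\ref{sec:aux}). For a translation, the corrections accumulate along its inversions, all of which have positive degree. So they do not affect initial terms (\S\ref{sec:weak}).

\emph{Step 2: determine the initial term of $\Th_i(z)$.} The translations fix $\Th_i(z)$, and hence fix its initial term. An element of $\U$ fixed by all translations lies in the Drinfeld--Cartan subalgebra. There it is determined, up to a constant, by its commutators with the $F_j$, which we read off from one of the Lu--Wang relations. This gives \eqref{eq:intro1} (\S\ref{sub:fact}).

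\emph{Step 3: deduce the coproduct formula.} A nonzero element of the coideal subalgebra always has components in two opposite weights. This excludes all unwanted terms in \eqref{eq:intro2} (\S\ref{sub:cop}).

\subsection{Relation to other work}

The power series in Step 1 is the rank one quasi $K$-matrix of Bao and Wang \cite{BW}. Its intertwining property (Proposition \ref{pro:int}) is due to Wang and Zhang \cite{WZ,Z23}. We include a short verification along their lines, to keep the paper self-contained. Products of such series along a reduced word go back to Dobson and Kolb \cite{DK}. The expectation that a triangular factor of a $K$-matrix conjugates the coideal subalgebra into a Drinfeld form is discussed in \cite[\S1]{ALPV}. Lemma \ref{lem:opp}, used in Step 3, is an instance of the filtration argument of Letzter and Kolb (see \cite{Ko}), and a similar lemma for twisted Yangians appears in \cite{Lu}. As in \cite{DK,P}, non-standard parameters are handled by twisting with a character.

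\section{Preliminaries}

The ground field is $\C$, and $q\in\C^\times$ has infinite order. We write $[x,y]_t=xy-tyx$.

\subsection{Quantum loop algebras}

Let $\mathfrak g$ be any simple Lie algebra. Index its simple roots $\alpha_i$ by $\I_0=\{1,\dots,n\}$, and those of the untwisted affine algebra by $\I=\I_0\cup\{0\}$. The root lattices are $Q$ and $\hQ=Q\oplus\Z\delta$. Let $Q_{>0}$ be the set of nonzero $\Z_{\ge0}$-combinations of $\alpha_1,\dots,\alpha_n$. Normalize the invariant form so that short roots have square length $2$, and put
\[
c_{ij}=\frac{2(\alpha_i,\alpha_j)}{(\alpha_i,\alpha_i)},\qquad q_i=q^{(\alpha_i,\alpha_i)/2},\qquad [m]_i=\frac{q_i^m-q_i^{-m}}{q_i-q_i^{-1}}.
\]

The algebra $\U$ has generators $E_i$, $F_i$ and commuting $K_i^{\pm1}$ $(i\in\I)$, with
\[
K_iE_j=q_i^{c_{ij}}E_jK_i,\quad K_iF_j=q_i^{-c_{ij}}F_jK_i,\quad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},
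\]
the quantum Serre relations, and $K_\delta=1$. Here $K_\mu=\prod K_i^{m_i}$ for $\mu=\sum m_i\alpha_i$. The subalgebra generated by the $E_i$ is presented by the Serre relations alone, and so is the one generated by the $F_i$. The counit is denoted by $\varepsilon$, and the coproduct is
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\quad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\quad \Delta(K_i)=K_i\otimes K_i.
\]
Let $R=\C[\KK_i^{\pm1}\mid i\in\I]$, define $\KK_\mu$ in the same way as $K_\mu$, and put $\CC=\KK_\delta$. We regard $\Uu=\U\otimes_\C R$ as a Hopf algebra over $R$. Tensor products of $R$-modules are taken over $R$.

The algebra $\Uu=\bigoplus_{\mu\in\hQ}\Uu_\mu$ is graded by \emph{weight}: $E_i$ and $F_i$ have weights $\alpha_i$ and $-\alpha_i$, while $K_i$ and $\KK_i$ have weight $0$. An element of weight $\beta+k\delta$, with $\beta\in Q$, has (Drinfeld) \emph{degree} $\beta$. Let $\Uu_\pm$ be the span of the elements with degree in $\pm Q_{>0}$.

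\subsection{The braid group action and Drinfeld generators}

For $i\in\I$, Lusztig's automorphism $T_i$ of $\Uu$ \cite[\S37.1]{Lus} is given by $K_\mu\mapsto K_{s_i\mu}$, $\KK_\mu\mapsto\KK_{s_i\mu}$ and
\begin{align*}
T_i(E_i)&=-F_iK_i, & T_i(E_j)&=\textstyle\sum_{r+s=-c_{ij}}(-q_i)^{-s}E_i^{(r)}E_jE_i^{(s)},\\
T_i(F_i)&=-K_i^{-1}E_i, & T_i(F_j)&=\textstyle\sum_{r+s=-c_{ij}}(-q_i)^{r}F_i^{(r)}F_jF_i^{(s)},
\end{align*}
where $j\ne i$ and the divided powers are taken with respect to $q_i$. Elements of length zero in the extended affine Weyl group $\widetilde W$ act by permuting the generators. Reduced expressions then define automorphisms $T_w$ $(w\in\widetilde W)$, and $T_w(\Uu_\mu)=\Uu_{w\mu}$. For $j\in\I_0$, the translation $\omega_j\in\widetilde W$ fixes $\delta$ and sends $\alpha_i$ to $\alpha_i-\delta_{ij}\delta$ $(i\in\I_0)$.

Fix signs $o(i)=\pm1$ $(i\in\I_0)$ which alternate along the Dynkin diagram. The Drinfeld generators are
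\[
x^+_{i,r}=o(i)^rT_{\omega_i}^{-r}(E_i),\qquad x^-_{i,r}=o(i)^rT_{\omega_i}^{r}(F_i)\qquad(i\in\I_0,\ r\in\Z),
\]
of weight $\pm\alpha_i+r\delta$, together with elements $h_{i,k}$ $(k\neq0)$ of weight $k\delta$. Put
\[
\phi_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{k>0}h_{i,\pm k}z^{\pm k}\Big).
\]
Let $\cN^\pm$ be the $\C$-subalgebra generated by the $x^\pm_{i,r}$. The \emph{Drinfeld--Cartan subalgebra} $\cH$ is the $R$-subalgebra generated by the $K_i^{\pm1}$ and $h_{i,k}$ $(i\in\I_0)$. We use four standard facts.

\begin{enumerate}
\item[(U1)] Each $T_{\omega_j}$ preserves $\cN^-$, $\cH$ and $\cN^+$. Moreover, $[h_{i,k},x^-_{j,r}]=-\frac{[kc_{ij}]_i}{k}x^-_{j,r+k}$. See \cite{Be}.
\item[(U2)] Multiplication $\cN^-\otimes_\C\cH\otimes_\C\cN^+\to\Uu$ is bijective, and $\cH$ is the polynomial ring in the $h_{i,k}$ over $R[K_1^{\pm1},\dots,K_n^{\pm1}]$. See \cite{Da15,He}.
\item[(U3)] For $k\neq0$, the quantum Cartan matrix $([kc_{ij}]_i)_{i,j\in\I_0}$ is invertible, since $q$ is not a root of unity. See, e.g., \cite{FR}.
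\item[(U4)] We have $\Delta(\phi_i^\pm(z))\equiv\phi_i^\pm(z)\otimes\phi_i^\pm(z)$ modulo $(\Uu_-\otimes\Uu_+)[[z^{\pm1}]]$. See \cite[Proposition 7.1]{Da98}.
\end{enumerate}

\subsection{Split quantum symmetric pairs}

The universal $\imath$quantum group $\Ui$ is the $R$-algebra generated by $B_i$ $(i\in\I)$ subject to the $\imath$Serre relations \cite[\S2.3]{Z22}. Only their shape matters here: each equates a quantum Serre polynomial in $B_i,B_j$ with a polynomial of smaller total degree. There is an embedding of $R$-algebras \cite{Ko,LW}
\[
\eta\colon\Ui\to\Uu,\qquad B_i\mapsto F_i+\tE_i,\qquad \tE_i=-q_i^{-2}\KK_iE_iK_i^{-1}.
\]
Moving the factors $K_i^{-1}$ to the right, we find, for $\nu=\alpha_{i_1}+\dots+\alpha_{i_d}$,
\begin{equation}\label{eq:reorder}
\tE_{i_1}\cdots\tE_{i_d}=\prod_{l}(-q_{i_l}^{-2}\KK_{i_l})\cdot q^{-\sum_{l<m}(\alpha_{i_l},\alpha_{i_m})}\cdot E_{i_1}\cdots E_{i_d}K_\nu^{-1}.
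\end{equation}
The coefficient is a unit of $R$ which depends only on $\nu$.

\subsection{The QSP braid group action}\label{sub:qspbraid}

Fix $i\in\I$, and write $v=q_i$ and $[m]=[m]_i$. Given $a\ge0$, elements $b,y$ of an algebra and a central element $\kappa$, let $P_a(b,y;\kappa)=p_a$, where $p_{-1}=0$, $p_0=y$ and
\begin{equation}\label{eq:rec}
[m+1]\,p_{m+1}=[p_m,b]_{v^{a-2m}}+v^{a-2m}[a-m+1]\,\kappa\, p_{m-1}.
\end{equation}
This expression is linear in $y$. Induction and the $q$-binomial theorem give, respectively,
\begin{gather}
P_a(tb,y;t^2\kappa)=t^aP_a(b,y;\kappa)\qquad(t\text{ central}),\label{eq:hom}\\
P_a(b,y;0)=\textstyle\sum_{r+s=a}(-v)^rb^{(r)}yb^{(s)}.\label{eq:binom}
\end{gather}
By \cite[Lemma 2.7]{Z22}, there is an automorphism $\bT_i$ of $\Ui$ with
\begin{equation}\label{eq:bT}
\begin{gathered}
\bT_i(\KK_\mu)=\KK_{s_i\mu},\qquad \bT_i(B_i)=\KK_i^{-1}B_i,\\
\bT_i(B_j)=P_{-c_{ij}}(B_i,B_j;\KK_i)\qquad(j\ne i).
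\end{gathered}
\end{equation}
To compare with the explicit formulae in \cite{Z22,LP}, unroll \eqref{eq:rec}:
\begin{gather*}
P_0=y,\qquad P_1=[y,b]_v,\qquad P_2=[2]^{-1}[[y,b]_{v^2},b]+\kappa y,\\
[3]!\,P_3=[[[y,b]_{v^3},b]_v,b]_{v^{-1}}+\kappa\big(v[3][y,b]_{v^{-1}}+v^{-1}[2]^2[y,b]_{v^3}\big),
\end{gather*}
and note that the last parenthesis equals $v^{-1}[y,b]_{v^3}+[3]!\,[y,b]_v$.

As before, one obtains automorphisms $\bT_w$ for $w\in\widetilde W$. The $\bT_{\omega_j}$ commute with one another, and $\bT_{\omega_j}(B_i)=B_i$ for distinct $i,j\in\I_0$ \cite[Lemmas 2.9--2.10]{Z22}.

\subsection{The Lu--Wang generators}

For $i\in\I_0$ and $r\in\Z$, let
\[
A_{i,r}=o(i)^r\,\bT_{\omega_i}^{-r}(B_i).
\]
The remaining generators are commuting elements $H_{i,m}$ $(m\ge1)$. They determine elements $\Theta_{i,m}$ by\footnote{We follow the normalization of \cite{Z22}. In \cite{LP}, this series and $\phi_i^\pm(z)$ are printed with $q$ in place of $q_i$, and $c_{ij}$ is denoted by $a_{ji}$.}
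\[
(q_i-q_i^{-1})\sum_{m\ge0}\Theta_{i,m}z^m=\exp\Big((q_i-q_i^{-1})\sum_{m\ge1}H_{i,m}z^m\Big),
\]
and $\Theta_{i,m}=0$ for $m<0$. We need two of the relations in \cite[\S3.1]{Z22}. The first is
\begin{equation}\label{eq:HB}
[H_{i,m},B_j]=\tfrac{[mc_{ij}]_i}{m}\,(A_{j,m}-\CC^mA_{j,-m})\qquad(i,j\in\I_0).
\end{equation}
The second says that $L_{r,s}=[A_{i,r},A_{i,r+s+1}]_{q_i^{-2}}-q_i^{-2}[A_{i,r+1},A_{i,r+s}]_{q_i^2}$ satisfies
\begin{equation}\label{eq:AA}
\begin{aligned}
q_i^2\KK_i^{-1}\CC^{-r}L_{r,s}={}&\Theta_{i,s+1}-q_i^{-2}\CC\,\Theta_{i,s-1}\\
&+\CC^s\Theta_{i,1-s}-q_i^{-2}\CC^{s+1}\Theta_{i,-1-s}.
\end{aligned}
\end{equation}
The series we study is
\[
\Th_i(z)=(q_i-q_i^{-1})\,\frac{1-q_i^{-2}\CC z^2}{1-\CC z^2}\sum_{m\ge0}\Theta_{i,m}z^m .
\]

\begin{lem}\label{lem:theta}
Each $\bT_{\omega_j}$ fixes $\Th_i(z)$ and all the $H_{i,m}$. Moreover, $\varepsilon\eta(\Th_i(z))=1$.
\end{lem}

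\begin{proof}
Summing \eqref{eq:AA} over $s\ge0$ gives, for every $r\in\Z$,
\begin{equation}\label{eq:thetaL}
\Th_i(z)=1+\frac{q_i^2(q_i-q_i^{-1})}{\KK_i\CC^r(1-\CC z^2)}\Big(\tfrac12L_{r,0}\,z+\sum_{s\ge1}L_{r,s}z^{s+1}\Big).
\end{equation}
All the $\bT_{\omega_j}$ fix $\CC$. If $j\ne i$, then $\bT_{\omega_j}$ also fixes $\KK_i$ and every $A_{i,r}$. The operator $\bT_{\omega_i}$ sends $\KK_i$ to $\KK_i\CC^{-1}$ and $A_{i,r}$ to $o(i)A_{i,r-1}$, so it only replaces $r$ by $r-1$ in \eqref{eq:thetaL}. This proves the first claim.

The map $\varepsilon\eta\colon\Ui\to R$ kills the $B_j$. By \eqref{eq:bT}, $\varepsilon\eta\circ\bT_w=T_w\circ\varepsilon\eta$ for all $w$. Hence $\varepsilon\eta$ kills every $A_{i,r}$, and the second claim also follows from \eqref{eq:thetaL}.
\end{proof}

\subsection{Coideal structures}

Since $\Delta\eta(B_i)=\eta(B_i)\otimes K_i^{-1}+1\otimes\eta(B_i)$, there is an $R$-algebra homomorphism
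\[
\rho\colon\Ui\to\Ui\otimes\Uu,\qquad(\eta\otimes\id)\rho=\Delta\eta .
\]
Let $\bs=(s_i)\in\C^\I$ be any parameter for which $B_i\mapsto F_i+\tE_i+s_iK_i^{-1}$ defines an $R$-algebra homomorphism $\eta_\bs\colon\Ui\to\Uu$. Put $\xi_\bs=\varepsilon\eta_\bs$ and $\Delta_\bs=\Delta\eta_\bs$. Evaluating on the $B_i$, we see that
\begin{equation}\label{eq:twist}
\eta_\bs=(\xi_\bs\otimes\id)\rho,\qquad \Delta_\bs=(\eta_\bs\otimes\id)\rho .
\end{equation}

\section{Auxiliary calculations -- a simple reflection}\label{sec:aux}

In this section we compare $\bT_i$ with $T_i$ for a fixed $i\in\I$. We keep the notation of \S\ref{sub:qspbraid}, and drop the index $i$ from $E,F,\tE,K,\KK,T,\bT$. Define
\[
\Upsilon=\sum_{m\ge0}u_mE^{2m},\qquad u_0=1,\qquad u_m=\frac{(v-v^{-1})\,v^{1-2m}}{[2m]}\,\KK\,u_{m-1}.
\]
This is an element of the $\Uu$-bimodule $\prod_\mu\Uu_\mu$.

\begin{pro}[cf.\ \cite{WZ,Z23}]\label{pro:int}
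For all $x\in\Ui$,
\[
\eta(x)\,\Upsilon=\Upsilon\;T^{-1}\eta(\bT x).
\]
\end{pro}

The proof rests on the following identity.

\begin{lem}\label{lem:P}
If $y\in\Uu$ satisfies $[E,y]=0$ and $Ky=v^ayK$, then
\[
P_a(F+\tE,y;\KK)=P_a(F,y;0).
\]
\end{lem}

\begin{proof}
Let $y_m$ be the sequence \eqref{eq:rec} for $b=F$ and $\kappa=0$. Writing $l=a-2m$, we have $[m+1]y_{m+1}=[y_m,F]_{v^l}$ and $Ky_m=v^ly_mK$. We claim that
\[
[E,y_m]=-v^{l+2}[a-m+1]\,y_{m-1}K.
\]
This holds for $m=0$. If it holds for $m$, then
\begin{align*}
[m+1][E,y_{m+1}]&=[[E,y_m],F]_{v^l}+[y_m,[E,F]]_{v^l}\\
&=-v^l\big([m][a-m+1]+[l]\big)y_mK\\
&=-v^l[m+1][a-m]\,y_mK,
\end{align*}
which is the claim for $m+1$. It follows that
\[
[y_m,\tE]_{v^l}=v^{-2}\KK\,[E,y_m]K^{-1}=-v^l[a-m+1]\,\KK\,y_{m-1}.
\]
Therefore $y_m$ also satisfies \eqref{eq:rec} for $b=F+\tE$ and $\kappa=\KK$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:int}]
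Both $\eta$ and $T^{-1}\eta\bT$ are $R$-algebra homomorphisms, so we may take $x=B_j$.

Suppose first that $j=i$. We have $T^{-1}(F)=-EK$ and $T^{-1}(\tE)=\KK^{-1}F$. Thus, with $b=\eta(B_i)=F+\tE$,
\[
b':=T^{-1}\eta(\bT B_i)=\KK\,T^{-1}(b)=F-\KK EK .
\]
Put $G_m=E^m(K-v^{-2m}K^{-1})$. The usual formula for $[F,E^m]$ gives
\[
bE^m-E^mb'=\KK\,G_{m+1}-\frac{v^{m-1}[m]}{v-v^{-1}}\,G_{m-1}.
\]
By the definition of $u_m$, the sum $b\Upsilon-\Upsilon b'$ telescopes to zero, as required.

Now let $j\neq i$ and $a=-c_{ij}$. Then
\[
\eta(\bT B_j)=P_a(b,F_j;\KK)+P_a(b,\tE_j;\KK).
\]
By Lemma \ref{lem:P} and \eqref{eq:binom}, the first summand is $T(F_j)$, and $F_j$ commutes with $\Upsilon$. It remains to show that
\begin{equation}\label{eq:remains}
\Upsilon\;T^{-1}P_a(b,\tE_j;\KK)=\tE_j\Upsilon.
\end{equation}
Let $y=T^{-1}(\tE_j)$, which has weight $\alpha_j+a\alpha_i$. Since $\tE_j$ commutes with $T(E)=-FK$, the element $y$ commutes with $E$ and $\Upsilon$. Using \eqref{eq:hom}, the identity $b\Upsilon=\Upsilon b'$ and Lemma \ref{lem:P}, we obtain
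\begin{align*}
\Upsilon\;T^{-1}P_a(b,\tE_j;\KK)&=\KK^{-a}\,\Upsilon P_a(b',y;\KK)=\KK^{-a}P_a(b,y;\KK)\,\Upsilon\\
&=P_a(\KK^{-1}F,y;0)\,\Upsilon=T^{-1}\big(P_a(\tE,\tE_j;0)\big)\,\Upsilon .
\end{align*}
Finally, for $r+s=a$, formula \eqref{eq:reorder} reads
\[
\tE^r\tE_j\tE^s=(-v)^{-a}(-q_j^{-2}\KK_j\KK^a)\,E^rE_jE^s\,K_j^{-1}K^{-a}.
\]
Together with \eqref{eq:binom}, this gives $P_a(\tE,\tE_j;0)=T(\tE_j)$, and \eqref{eq:remains} follows.
\end{proof}

\section{Weak compatibility}\label{sec:weak}

Let $f\colon\hQ\to\mathbb R$ be additive. The \emph{initial term} $\ini_f(u)$ of a nonzero $u\in\Uu$ is the sum of those nonzero weight components of $u$ on whose weights $f$ is smallest. We set $\ini_f(0)=0$. Call $f$ a \emph{height function} if $f(\delta)=0$ and $f(\alpha_i)>0$ for all $i\in\I_0$. This section proves that translations are compatible with initial terms.

\begin{thm}\label{thm:weak}
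Let $f$ be a height function and $j\in\I_0$. Then
\[
\ini_f\eta(\bT_{\omega_j}x)=T_{\omega_j}\ini_f\eta(x)\qquad\text{for all }x\in\Ui .
\]
In particular, $\ini_f\eta(A_{j,r})=x^-_{j,-r}$ for all $r\in\Z$.
\end{thm}

\begin{proof}
For $w\in\widetilde W$, let $N(w)$ be the set of positive affine roots which $w$ makes negative. We show that, for any additive $f$ which is positive on $N(w)$,
\begin{equation}\label{eq:w}
\ini_{f\circ w^{-1}}\eta(\bT_wx)=T_w\ini_f\eta(x).
\end{equation}
If $\ell(w)=0$, this is clear, because $\eta\bT_w=T_w\eta$. Let $w=s_i$, so that $f(\alpha_i)>0$. Multiplication by $\Upsilon$, on either side, then only adds components with a larger value of $f$. So Proposition \ref{pro:int} gives $\ini_f\eta(x)=\ini_fT_i^{-1}\eta(\bT_ix)$, and applying $T_i$ yields \eqref{eq:w}. If $w=w's_i$ with $\ell(w')<\ell(w)$, then $N(w)=\{\alpha_i\}\cup s_iN(w')$. Hence \eqref{eq:w} follows by induction, from the cases $(s_i,f)$ and $(w',f\circ s_i)$.

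Now let $f$ be a height function. The translation $\omega_j$ does not decrease the coefficient of $\delta$ in a root $k\delta-\beta$ with $\beta\in Q_{>0}\cup\{0\}$. Hence every root in $N(\omega_j)$ has the form $\beta+k\delta$ with $\beta\in Q_{>0}$, and $f$ is positive on $N(\omega_j)$. As $f\circ\omega_j^{-1}=f$, the first statement is a case of \eqref{eq:w}. It extends to all integer powers of $\bT_{\omega_j}$ and $T_{\omega_j}$. The second statement follows, since $\ini_f\eta(B_j)=F_j$.
\end{proof}

\section{Strong compatibility}\label{sec:strong}

We can now prove the main theorem. In the classical types, it is \cite[Theorem 8.1]{LP}. Abbreviate
\[
\Phi_i(z)=\phi_i^-(z^{-1})\phi_i^+(\CC z)=\exp\Big((q_i-q_i^{-1})\sum_{m\ge1}(\CC^mh_{i,m}-h_{i,-m})z^m\Big).
\]

\begin{thm}\label{thm:main}
Let $\mathfrak g$ be any simple Lie algebra and $i\in\I_0$. Then
\begin{align}
\eta_\bs(\Th_i(z))&\equiv\xi_\bs(\Th_i(z))\,\phi_i^-(z^{-1})\phi_i^+(\CC z)&&\bmod\ \Uu_+[[z]],\label{eq:main1}\\
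\Delta_\bs(\Th_i(z))&\equiv\eta_\bs(\Th_i(z))\otimes\eta(\Th_i(z))&&\bmod\ (\Uu\otimes\Uu_+)[[z]].\label{eq:main2}
\end{align}
\end{thm}

We first prove \eqref{eq:main1} for $\bs=0$, and then derive the rest from that case.

\subsection{Factorization}\label{sub:fact}

We need two properties of the Drinfeld--Cartan subalgebra.

\begin{lem}\label{lem:fixed}
An element $u\in\Uu$ fixed by all the $T_{\omega_j}$ belongs to $\cH$.
\end{lem}

\begin{proof}
By (U2), $\Uu$ is the direct sum of the spaces $\cN^-_\lambda\cH\cN^+_\mu$, where $\lambda,\mu\in\hQ$ are weights. By (U1), $T_{\omega_j}$ maps the summand indexed by $(\lambda,\mu)$ bijectively onto the one indexed by $(\omega_j\lambda,\omega_j\mu)$. The finite set of pairs $(\lambda,\mu)$ occurring in $u$ is therefore stable under all translations. A weight with a finite orbit has degree $0$, and the only elements of degree $0$ in $\cN^\pm$ are the scalars.
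\end{proof}

\begin{lem}\label{lem:cent}
An element $Z\in\cH$ commuting with $F_1,\dots,F_n$ belongs to $R$.
\end{lem}

\begin{proof}
Fix $j\in\I_0$. By (U2), the map $x^-_{j,r}Y\mapsto t^rY$ identifies $\bigoplus_rx^-_{j,r}\cH$ with $\cH[t^{\pm1}]$. By (U1), left multiplication by $Z$ becomes multiplication by $\sigma_j(Z)$, where $\sigma_j$ is the $R[t^{\pm1}]$-algebra automorphism
\[
K_i\mapsto q_i^{-c_{ij}}K_i,\qquad h_{i,k}\mapsto h_{i,k}-\tfrac{[kc_{ij}]_i}{k}\,t^k .
\]
Thus $[Z,F_j]=0$ means that $\sigma_j(Z)=Z$. Differentiate this equality in $t$, apply $\sigma_j^{-1}$, and take the coefficient of $t^{k-1}$. The result is
\[
\sum_{i\in\I_0}[kc_{ij}]_i\,\frac{\partial Z}{\partial h_{i,k}}=0 .
\]
This holds for all $j$ and $k$, so $Z$ does not involve the $h_{i,k}$, by (U3). Hence $Z$ is an $R$-combination of the $K_\mu$, $\mu\in Q$. Since $\sigma_j(K_\mu)=q^{-(\mu,\alpha_j)}K_\mu$, only $\mu=0$ can occur.
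\end{proof}

\begin{pro}\label{pro:fact}
We have $\eta(\Th_i(z))\equiv\Phi_i(z)$ modulo $\Uu_+[[z]]$.
\end{pro}

\begin{proof}
Let $f$ be a height function. By Lemma \ref{lem:theta} and Theorem \ref{thm:weak}, the element $\ini_f\eta(H_{i,m})$ is fixed by all the $T_{\omega_j}$. By Lemma \ref{lem:fixed}, it lies in $\cH$. So any nonzero degree $\beta$ occurring in $\eta(H_{i,m})$ satisfies $f(\beta)>0$. As $f$ is arbitrary, $\beta\in Q_{>0}$. We conclude that
\[
\eta(H_{i,m})\in H^0_{i,m}+\Uu_+\qquad\text{for some }H^0_{i,m}\in\cH .
\]

Apply $\eta$ to \eqref{eq:HB} and take the components of degree $-\alpha_j$. Theorem \ref{thm:weak} and (U1) give
\[
[H^0_{i,m},F_j]=\tfrac{[mc_{ij}]_i}{m}\,(x^-_{j,-m}-\CC^mx^-_{j,m})=[\CC^mh_{i,m}-h_{i,-m},F_j].
\]
By Lemma \ref{lem:cent}, $H^0_{i,m}$ differs from $\CC^mh_{i,m}-h_{i,-m}$ by an element of $R$. Since $\Uu_+$ is an ideal of the algebra $\cH\oplus\Uu_+$, we may exponentiate to get $\eta(\Th_i(z))\equiv c(z)\Phi_i(z)$ for some $c(z)\in R[[z]]$. The counit kills $\Uu_+$ and sends $\Phi_i(z)$ to $1$. Hence $c(z)=1$, by Lemma \ref{lem:theta}.
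\end{proof}

\subsection{The coproduct}\label{sub:cop}

The next lemma says that the weights of an element of $\eta(\Ui)$ cannot all lie in an open half-space.

\begin{lem}\label{lem:opp}
If $x\in\Ui$ is nonzero, there is $\nu\in\hQ$ such that $\eta(x)$ has nonzero components of both weights $\nu$ and $-\nu$.
\end{lem}

\begin{proof}
Write $x=p(B_0,\dots,B_n)$, where $p$ is a noncommutative polynomial over $R$ of the smallest possible total degree $d$. The top part of $p$ is not in the ideal generated by the quantum Serre polynomials, for otherwise the relations of $\Ui$ would lower $d$. So some multihomogeneous component $p_\nu$ of total degree $d$ is not in that ideal; here $\nu\in\hQ$ is its multidegree. The components of $\eta(x)$ of weights $-\nu$ and $\nu$ are $p_\nu(F_0,\dots,F_n)$ and $p_\nu(\tE_0,\dots,\tE_n)$. The first is nonzero. By \eqref{eq:reorder}, the second is $p_\nu(E_0,\dots,E_n)$ times a unit, so it is nonzero too.
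\end{proof}

\begin{pro}\label{pro:cop}
We have $\rho(\Th_i(z))\equiv\Th_i(z)\otimes\Phi_i(z)$ modulo $(\Ui\otimes\Uu_+)[[z]]$.
\end{pro}

\begin{proof}
We suppress $i$ and $z$, and argue coefficientwise. By Proposition \ref{pro:fact}, $\eta(\Th)=\Phi+N$ with $N\in\Uu_+$. Let $D=\rho(\Th)-\Th\otimes\Phi$. Then
\begin{equation}\label{eq:D}
(\eta\otimes\id)D=\big(\Delta(\Phi)-\Phi\otimes\Phi\big)+\big(\Delta(N)-N\otimes\Phi\big).
\end{equation}
The first bracket lies in $\Uu_-\otimes\Uu_+$, by (U4). In every homogeneous term of the second, the degrees of the two tensor factors add up to an element of $Q_{>0}$.

Let $\beta\in Q\setminus Q_{>0}$, and choose a height function $f$ with $f(\beta)\le0$. The part of $D$ whose second factor has degree $\beta$ can be written as $\sum_kx_k\otimes y_k$, with $x_k\in\Ui$ and linearly independent $y_k\in\U$. Only the second bracket of \eqref{eq:D} contributes to it. So all the degrees of $\eta(x_k)$ lie in $-\beta+Q_{>0}$, where $f$ is positive. Lemma \ref{lem:opp} now forces $x_k=0$.
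\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply $\xi_\bs\otimes\id$ to Proposition \ref{pro:cop}. By \eqref{eq:twist}, the result is \eqref{eq:main1}. Applying $\eta_\bs\otimes\id$ instead gives $\Delta_\bs(\Th_i(z))\equiv\eta_\bs(\Th_i(z))\otimes\Phi_i(z)$. By Proposition \ref{pro:fact}, this is \eqref{eq:main2}.
\end{proof}

\begin{rem}
Propositions \ref{pro:fact} and \ref{pro:cop} remain true when the $\KK_i$ are specialized to nonzero scalars. The last proof therefore also applies to the specialized coideal subalgebras, for every $\bs$ such that the specialized map $\eta_\bs$ is defined.
\end{rem}

\section{Application to $q$-characters}

We end with the statement about spectra which underlies the boundary $q$-characters of \cite[\S9]{LP}. Let $V$ be a finite dimensional $\Ui$-module on which the $\KK_i$ act by scalars, and let $C$ be the value of $\CC$. Let $W$ be a finite dimensional $\U$-module of type $1$. Then $\Ui$ acts on $V\otimes_\C W$ through $\rho$.

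\begin{cor}
Counted with multiplicity, the joint generalized eigenvalues of the series $\Th_i(z)$ on $V\otimes_\C W$ are the tuples
\[
\big(\vartheta_i(z)\,\gamma_i^-(z^{-1})\,\gamma_i^+(Cz)\big)_{i\in\I_0},
\]
where $(\vartheta_i(z))$ runs over the joint generalized eigenvalues of the $\Th_i(z)$ on $V$, and $(\gamma_i^\pm(z))$ over those of the $\phi_i^\pm(z)$ on $W$.
\end{cor}

\begin{proof}
Filter $W$ by the height of its weights. The elements of $\Uu_+$ strictly raise the height. By Proposition \ref{pro:cop}, $\Th_i(z)$ preserves the induced filtration of $V\otimes_\C W$, and acts on the associated graded space as $\Th_i(z)\otimes\Phi_i(z)$.
\end{proof}

\end{document}
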